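\documentclass[reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\E{\mathbb E}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\title{Typicality of uniqueness for the flows of H\"older vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every $\alpha\in(0,1)$, the Baire-typical time-dependent $C^\alpha$ vector field on the torus has exactly one integral curve through each point. This holds in the full H\"older spaces, where smooth fields are not dense, and also in their divergence-free subspaces. It answers a question recorded by Colombo, Hess-Childs and Rowan, and implies that anomalous dissipation of passive scalars occurs only for a meager set of H\"older velocities. The main step is to turn an arbitrary $C^\alpha$ field into one with a $C^1$ flow, by a perturbation that is small in a H\"older norm of exponent larger than $\alpha$. For autonomous fields the answer is different: uniqueness is typical away from the zeros of the field, but it fails at a zero for all fields in an open set.
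\end{abstract}

\maketitle

\noindent\textbf{Keywords:} ordinary differential equations, H\"older vector fields, Baire category, averaging, anomalous dissipation.

\smallskip
\noindent{\sc MSC (2020): 34A12 - 34C29 - 35Q49 - 54E52.}

\section{Introduction}

On the flat torus $\T^d=\R^d/\Z^d$ we study the equation
\begin{equation}\label{ODE}
\dot\gamma(t)=u(\gamma(t),t),\qquad t\in[0,1],
\end{equation}
where $u:\T^d\times[0,1]\to\R^d$ is Borel, continuous in $x$, and $\int_0^1\sup_x|u|\,dt<\infty$. An \emph{integral curve} is an absolutely continuous solution of \eqref{ODE}. By Carath\'eodory's theorem at least one passes through each point of space-time. We say that $u$ has a \emph{unique flow} if there is always exactly one.

Lipschitz fields have a unique flow, while $C^\alpha$ fields with $\alpha<1$ need not. Nevertheless, by a theorem going back to Orlicz \cite{Or}, the fields with a unique flow are residual in $L^1_tC^0_x$. Lions \cite{Li} proved an analogous result for the transport equation with a divergence-free $L^p$ velocity, and Galeati \cite{Ga} proved one for the planar Euler equations. The mechanism is that uniqueness is a $G_\delta$ property which holds on the dense set of smooth fields. In $C^\alpha$, which is the natural class for turbulent velocities, smooth fields are not dense and this argument breaks down. Colombo, Hess-Childs and Rowan \cite{CHR}, in their study of random H\"older fields, record the following as an open problem.

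\begin{question}
Let $\alpha\in(0,1)$. Are the fields with a unique flow Baire generic in the $C^\alpha_x$ topology?
\end{question}

The question can be read for time-dependent fields, as in Orlicz's theorem, or for autonomous ones. We answer it in both cases. We write $L^p_tC^\alpha_x$ for the Banach space of fields such that $t\mapsto\|u(\cdot,t)\|_{C^\alpha}$ belongs to $L^p(0,1)$, and $C^\alpha_{x,t}$ for $C^\alpha(\T^d\times[0,1];\R^d)$. Our first result is a perturbation theorem.

\begin{theorem}\label{t:dense}
Let $d\ge1$ and $\alpha\in(0,1)$. There are $\alpha'\in(\alpha,1)$ and $\mu>0$, depending only on $\alpha$, with the following property. For every $u\in L^\infty_tC^\alpha_x$ and every $\eps>0$ there is a field $g$ with
\[
\|g\|_{C^{\alpha'}_{x,t}}<\eps
\]
such that $u+g$ has a unique flow, and this flow consists of $C^{1,\mu}$ diffeomorphisms of $\T^d$. If $\diver u=0$, one can take $\diver g=0$.
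\end{theorem}

Since $g$ is more regular than $u$, the field $u+g$ is in general just as rough as $u$. It is only its flow that improves. Theorem \ref{t:dense} takes the place of the density of smooth fields and gives a positive answer in the time-dependent case.

\begin{theorem}\label{t:baire}
Let $d\ge1$ and $\alpha\in(0,1)$. Let $\mathcal X$ be one of the spaces
\[
L^p_tC^\alpha_x\quad(1\le p\le\infty),\qquad C([0,1];C^\alpha(\T^d;\R^d)),\qquad C^\alpha_{x,t},
\]
or the divergence-free subspace of one of them. Then the fields with a unique flow form a dense $G_\delta$ subset of $\mathcal X$.
\end{theorem}

Many divergence-free H\"older fields are now known to dissipate passive scalars anomalously, see \cite{DEIJ,CCS,EL,AV,BSW}. The next corollary shows that no such example, at any exponent, is stable in its H\"older norm.

\begin{corollary}\label{c:anomaly}
Let $\mathcal X$ be one of the divergence-free spaces of Theorem \ref{t:baire}. For all $u$ in a residual subset of $\mathcal X$ and all $\vartheta_0\in L^\infty(\T^d)$, the equation $\partial_t\vartheta+u\cdot\nabla\vartheta=0$ has exactly one bounded weak solution with datum $\vartheta_0$. Moreover, the solutions of $\partial_t\vartheta^\delta+u\cdot\nabla\vartheta^\delta=\delta\Delta\vartheta^\delta$ with the same datum satisfy
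\[
\lim_{\delta\to0}\ \delta\int_0^1\int_{\T^d}|\nabla\vartheta^\delta|^2\,dx\,dt=0.
\]
\end{corollary}

For autonomous fields the answer to the Question is negative, and the zeros of the field are the only obstruction.

\begin{theorem}\label{t:auto}
Let $d\ge2$ and $\alpha\in(0,1)$.
\begin{enumerate}
\item[(i)] For all $u$ in a residual subset of $C^\alpha(\T^d;\R^d)$, or of its divergence-free subspace, an integral curve that avoids $\{u=0\}$ coincides with every integral curve that it meets at some time.
\item[(ii)] If $\alpha>\frac1{d+1}$, then for all $u$ in a residual subset of the divergence-free subspace, exactly one integral curve $\gamma:\R\to\T^d$ starts from almost every point.
\item[(iii)] There is an open ball in $C^\alpha(\T^d;\R^d)$ no element of which has a unique flow.
\end{enumerate}
\end{theorem}

Our strategy has features in common with the work of De Rosa and Tione \cite{DT} on typical H\"older solutions of the Euler equations. They obtain the density step of a Baire argument from an iteration over frequencies, that of \cite{BDSV}, started at a mollified field. The total correction is small in $C^\theta$ because it is built in a class with a larger exponent. Their iteration must start from a solution that is already better than $C^\theta$, so their energy theorem holds in the closure of such solutions rather than in the full space. We follow them in using super-exponentially growing frequencies, but require the gain of exponent only of the correction.

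The gain comes from averaging. We first add a small random drift, so that each frequency block of $u$ has a small time average along trajectories. Then, one block at a time, we subtract this average and absorb the rest into a change of variables close to the identity.

The closest earlier results concern regularization by noise. Catellier and Gubinelli \cite{CG} showed that averaging along an irregular path improves a vector field. Gerencs\'er \cite{Ge} and Galeati and Gerencs\'er \cite{GG} proved uniqueness in the presence of a fractional Brownian motion of Hurst index $H>1$, provided that $\alpha>1-\frac1{2H}$. The derivative of such a noise is continuous, so the case $\mathcal X=L^p_tC^\alpha_x$ with $\alpha>\frac12$ of Theorem \ref{t:baire} can be deduced from \cite{GG}. These results give nothing for $\alpha\le\frac12$, a range that contains the Kolmogorov exponent $\frac13$. Our changes of variables are modelled on classical averaging, on Moser's conjugacy scheme \cite{Mo} and on Zvonkin's transform \cite{Zv}.

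\section{Notation and main propositions}

\subsection{Notation}
For a function on $\T^d\times\R$ we denote by $\|\cdot\|_0$ the supremum norm, and by $[\cdot]_\beta$ and $\|\cdot\|_\beta$ the spatial H\"older seminorm and norm, taken uniformly in time. The symbol $\nabla$ refers to space only. Statements about fields that are merely measurable in time are meant for almost every $t$.

Fix a radial $\varphi\in C^\infty_c(\R^d)$ with $\varphi(k)=1$ for $|k|\le1$ and $\varphi(k)=0$ for $|k|\ge2$. Let $S_\rho$ be the Fourier multiplier on $\T^d$ with symbol $\varphi(k/\rho)$, $k\in\Z^d$. For $\beta\in(0,1]$, where $[f]_1=\|\nabla f\|_0$, we have
\begin{equation}\label{moll}
\|f-S_\rho f\|_0\le C\rho^{-\beta}[f]_\beta,\qquad\|\nabla S_\rho f\|_0\le C\rho^{1-\beta}[f]_\beta.
\end{equation}
We write $\mathbb P$ for the Leray projector, which is the identity on constants.

We also use the superposition principle \cite[Theorem 3.4]{AC}. It says that if $(m_t)$ is a weakly continuous family of finite nonnegative measures with $\partial_tm_t+\diver(um_t)=0$ and $\iint|u|\,dm_t\,dt<\infty$, then there is a measure on the integral curves of $u$ whose marginal at each time $t$ is $m_t$.

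\subsection{Parameters}
Set $\mu=\frac14\min\{\alpha^2,1-\alpha\}$. Given a small $\kappa\in(0,\mu/4)$ and a large $a$, define for $q\ge0$
\[
b=1+\kappa,\qquad\lambda_q=a^{b^q},\qquad G_q=\lambda_{q+1}^{1-\alpha},\qquad\nu_q=\lambda_q^{1+3\kappa},\qquad L_q=\lambda_q^{-1+4\kappa},
\]
\[
\sigma_q=\Big\lceil\lambda_q^{\frac{1-5\kappa}{1+\alpha+2\kappa}}\Big\rceil^{-1},\qquad T_q=\lambda_q^{5\kappa}\sigma_q,\qquad\eta_q=\frac{\lambda_q^{-1-\mu}}{T_q}.
\]
We drop the index $q$ when it is fixed. We choose $\kappa=\kappa(\alpha)$ so small that, for all large $a$ and all $q$,
\begin{equation}\label{par}
\max\Big\{TG,\ T\nu\lambda^{-\alpha},\ T\lambda L^\alpha,\ T^2\lambda,\ \frac{TL}{\sigma^2},\ \frac{T^{1+\alpha}\lambda L}{\sigma},\ T^\alpha,\ \frac1{\lambda T}\Big\}\le\lambda^{-2\mu}.
\end{equation}
This is possible because each entry is comparable to a power of $\lambda$ whose exponent is continuous in $\kappa$. At $\kappa=0$ the exponent is $-\frac{\alpha^2}{1+\alpha}$ for the first three entries, $-\frac{1-\alpha}{1+\alpha}$ for the fourth and $-\frac\alpha{1+\alpha}$ for the others. All of these are smaller than $-2\mu$.

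We work with a field $u$ on $\T^d\times\R$ with $\|u\|_\alpha\le E$, in one of two situations:
\begin{itemize}
\item[(T)] $u$ is $1$-periodic in time, and we set $c_0=1$;
\item[(A)] $d\ge2$, $u$ is autonomous, and its first component satisfies $u^1\ge2c_0>0$.
\end{itemize}
Constants $C$, and the thresholds for $a$, depend only on $d,\alpha,E,c_0$. In an estimate at step $q$, the notation $A\lesssim B$ means $A\le C(\log\lambda_q)^CB$. For large $a$ this factor is absorbed by any fixed positive power of $\lambda_q$, uniformly in $q$.

\subsection{The drift and the inductive proposition}

\begin{definition}\label{d:av}
Let $\bar u$ be a field on $\T^d\times\R$. An absolutely continuous curve $\gamma:I\to\T^d$ is \emph{$q$-admissible} if $I$ is an interval of length at most $T_q$ and there is a constant vector $c$ with $|c|\le c_0$ such that
\[
|\dot\gamma(t)-\bar u(\gamma(t),t)-c|\le\eta_q\quad\text{on }I.
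\]
We say that $\bar u$ has the \emph{averaging property} if, for all $q\ge0$ and all $q$-admissible curves,
\begin{equation}\label{av}
\Big|\int_I\bar u_q(\gamma(t),t)\,dt\Big|\le T_q\lambda_q^{-\alpha-\kappa},\qquad\text{where }\bar u_q=(S_{\lambda_{q+1}}-S_{\lambda_q})\bar u.
\end{equation}
\end{definition}

This improves the trivial bound by a factor $\lambda_q^{-\kappa}$. The freedom in $c$ makes the property usable after the corrections from earlier steps have been added to $\bar u$.

\begin{prop}\label{p:drift}
Assume \textup{(T)} or \textup{(A)}, and let $a$ be large. There is a divergence-free field $V$, autonomous in case \textup{(A)}, such that $\|V\|_{C^{\alpha+2\kappa}_{x,t}}\le Ca^{-\kappa}$ and $\bar u=u+V$ has the averaging property.
\end{prop}

The iteration itself is deterministic. It produces fields $v_q$ and correctors $B_q$, starting from $v_0=S_{\lambda_0}\bar u$. We write
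\begin{equation}\label{split}
v_q=S_{\lambda_q}\bar u+h_q+r_q,\qquad h_q=-\sum_{j<q}\frac{B_j}{T_j},
\end{equation}
and we let $\Psi_q(\cdot,t)$ be the time-one map of the autonomous field $B_q(\cdot,t)$.

\begin{prop}\label{p:main}
Let $\bar u$ have the averaging property and $\|\bar u\|_\alpha\le E+1$, and let $a$ be large. There are fields $v_q$ and $B_q$, $q\ge0$, with bounded spatial derivatives of all orders, such that
\begin{gather}
\|r_q\|_0\le\lambda_q^{-\alpha-\kappa},\qquad\|\nabla r_q\|_0\le G_q,\qquad\|\nabla v_q\|_0\le G_q,\label{ind}\\
\|B_q\|_0\lesssim T_q\lambda_q^{-\alpha-\kappa},\qquad\|\nabla B_q\|_0+\|\partial_tB_q\|_0\lesssim T_qG_q,\qquad\|(\partial_t+v_q\cdot\nabla)B_q\|_0\lesssim\lambda_q^{-\alpha},\label{Best}\\
\|\Psi_q-\id\|_{1+\mu}\lesssim\lambda_q^{-\mu/2},\qquad v_{q+1}\circ\Psi_q=(\partial_t+v_q\cdot\nabla)\Psi_q.\label{conj}
\end{gather}
If $\bar u$ is divergence free, so are all $v_q$ and $B_q$. If $\bar u$ is autonomous, so are all $v_q$ and $B_q$.
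\end{prop}

The identity in \eqref{conj} says that $\Psi_q$ maps the integral curves of $v_q$ to those of $v_{q+1}$.

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{t:dense}}\label{s:dense}
Extending $u$ periodically in time puts us in case (T). The argument below also applies in case (A), where it gives an autonomous $g$. We will need this for Theorem \ref{t:auto}.

Apply Propositions \ref{p:drift} and \ref{p:main}. By \eqref{Best} and interpolation,
\[
\Big\|\frac{B_q}{T_q}\Big\|_{C^{\beta}_{x,t}}\lesssim\lambda_q^{-(\alpha+\kappa)(1-\beta)+(1+\kappa)(1-\alpha)\beta},\qquad\beta\in(0,1).
\]
At $\beta=\alpha$ the exponent equals $-\kappa(1-\alpha)^2$. It is therefore still negative at some $\beta=\alpha'\in(\alpha,\alpha+2\kappa)$. Hence $h_q$ converges in $C^{\alpha'}_{x,t}$ to a field $h$, and $g=V+h$ has norm less than $\eps$ for large $a$. It is divergence free if $u$ is. By \eqref{moll}, \eqref{split} and \eqref{ind}, $v_q$ converges uniformly to $v=u+g$.

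Let $H_q=\Psi_{q-1}\circ\dots\circ\Psi_0$ at each fixed time. The sum $\sum_q\|\Psi_q-\id\|_{1+\mu}$ is as small as we wish. By the chain rule, $\|\nabla H_q-\mathrm{Id}\|_0\le\frac12$ and $\|\nabla H_q\|_\mu\le C$ for all $q$. So $H_q$ converges uniformly to a family $H(t)$ of $C^{1,\mu}$ diffeomorphisms, with bounds that are uniform in $t$.

Let $X^0_{s,t}$ be the flow of $v_0$ from time $s$ to time $t$. By \eqref{conj}, $t\mapsto H_q(X^0_{s,t}(y),t)$ is an integral curve of $v_q$. Passing to the limit, we find that the curves $t\mapsto X_{s,t}(x)$, where
\[
X_{s,t}=H(t)\circ X^0_{s,t}\circ H(s)^{-1},
\]
are integral curves of $v$. The maps $X_{s,t}$ are $C^{1,\mu}$ diffeomorphisms. They satisfy $X_{t,t'}\circ X_{s,t}=X_{s,t'}$ and have a common Lipschitz constant $M$ for $s,t\in[0,1]$.

To exclude other integral curves we follow van Kampen \cite{vK}. Let $\gamma$ be one, and put $y(t)=X_{t,0}(\gamma(t))$. Since $\|v\|_\alpha\le C$, two integral curves that meet at time $t$ are at distance at most $C|t'-t|^{1+\alpha}$ at time $t'$. Thus
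\[
\dist(y(t'),y(t))\le M\dist\big(\gamma(t'),X_{t,t'}(\gamma(t))\big)\le CM|t'-t|^{1+\alpha}.
\]
So $y$ is constant and $\gamma(t)=X_{0,t}(y)$. \qed

\subsection{Proof of Theorem \ref{t:baire}}
Let $\omega(u)$ be the supremum of $\max_t\dist(\gamma_1(t),\gamma_2(t))$ over all pairs of integral curves of $u$ on $[0,1]$ that meet at some time. Then $u$ has a unique flow if and only if $\omega(u)=0$.

Suppose that $u_n\to u$ in $L^1_tC^0_x$. The integral curves of the $u_n$ are equicontinuous, and their uniform limits are integral curves of $u$. Hence $\limsup_n\omega(u_n)\le\omega(u)$. It follows that the sets $\{\omega<1/n\}$ are open in $\mathcal X$, and $\{\omega=0\}$ is a $G_\delta$ set.

The set $\mathcal X\cap L^\infty_tC^\alpha_x$ is dense in $\mathcal X$. This needs an argument only for $p<\infty$, where it suffices to replace $u$ by zero at the times when $\|u(\cdot,t)\|_{C^\alpha}$ is large. Moreover $C^{\alpha'}_{x,t}$ embeds continuously in all the listed spaces. Theorem \ref{t:dense} now shows that $\{\omega=0\}$ is dense. \qed

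\subsection{Proof of Corollary \ref{c:anomaly}}
Let $u$ be divergence free with a unique flow $X_{s,t}$. The superposition principle, applied to Lebesgue measure, shows that the bijection $X_{0,t}$ preserves this measure. Let $\vartheta$ be a bounded weak solution, taken weakly continuous in time. The same principle, applied to $(\vartheta+\|\vartheta\|_{L^\infty})\,dx$, gives $\vartheta(t)=\vartheta_0\circ X_{0,t}^{-1}$. So $\vartheta$ is unique and its $L^2$ norm is constant.

The functions $\vartheta^\delta$ are uniformly bounded and weakly equicontinuous in time, and their limit points are bounded weak solutions. Hence $\vartheta^\delta(1)\rightharpoonup\vartheta(1)$ in $L^2$. By the energy inequality and lower semicontinuity,
\[
\limsup_{\delta\to0}\,2\delta\int_0^1\int_{\T^d}|\nabla\vartheta^\delta|^2\,dx\,dt\le\|\vartheta_0\|_{L^2}^2-\|\vartheta(1)\|_{L^2}^2=0.\qquad\qed
\]

\subsection{Proof of Theorem \ref{t:auto}}

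\emph{Part (i).} Let $Q$ be a closed ball with rational centre $x_0$ and rational radius $r<\frac18$. Take a cut-off $\chi$ with $\chi=1$ on $Q$, supported in $B_{2r}(x_0)$, with $0\le\chi\le1$ and $|\nabla\chi|\le2/r$. Put $w=u-u(x_0)$ and
\[
\tilde u=u(x_0)+\chi w+A\nabla\chi.
\]
In the unconstrained case we take $A=0$. In the divergence-free case we take, in coordinates centred at $x_0$,
\[
A_{ij}(x)=\int_0^1s^{d-2}\big(w^i(sx)x_j-w^j(sx)x_i\big)\,ds.
\]
This matrix is antisymmetric, of class $C^\alpha$, and $\sum_j\partial_jA_{ij}=w^i$. Thus $\tilde u=u(x_0)+\diver(\chi A)$ is divergence free. In both cases $\tilde u\in C^\alpha(\T^d;\R^d)$, $\tilde u=u$ on $Q$, and $|\tilde u-u(x_0)|\le C_d[u]_\alpha r^\alpha$.

Consider the open set
\[
\mathcal O_Q=\{u:\ C_d[u]_\alpha r^\alpha<\max_i|u^i(x_0)|\}.
\]
If $u\in\mathcal O_Q$, then $\tilde u$ satisfies (A) after a permutation and a reflection of the coordinates. Section \ref{s:dense} gives an arbitrarily small autonomous $g\in C^{\alpha'}$, divergence free if $u$ is, such that $\tilde u+g$ has a unique flow.

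Define $\omega_Q$ as we defined $\omega$, but using pairs of curves that are defined on a common subinterval of $[0,1]$ and stay in $Q$. This function is again upper semicontinuous. Since $u+g=\tilde u+g$ on $Q$, we have $\omega_Q(u+g)=0$. Hence each set $\mathcal O_Q\cap\{\omega_Q\ge1/n\}$ is nowhere dense.

Let $u$ lie outside all these countably many sets. Every point where $u\ne0$ is interior to some $Q$ with $u\in\mathcal O_Q$, and then $\omega_Q(u)=0$. So integral curves are locally unique at all such points. If one of two curves avoids $\{u=0\}$, the set of times at which they agree is therefore both open and closed. This proves (i).

\smallskip
\emph{Part (ii).} Let $\mathcal G_n$ be the set of divergence-free $u$ such that $\zeta^{1-1/\alpha}|\{|u|\le\zeta\}|<1/n$ for some $\zeta\in(0,1/n)$. It is open, because $u\mapsto|\{|u|\le\zeta\}|$ is upper semicontinuous. By Fubini's theorem,
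\[
\int_{\R^d}\zeta^{1-1/\alpha}\,|\{|u+c|\le\zeta\}|\,dc=C\zeta^{d+1-1/\alpha}\to0\qquad\text{as }\zeta\to0.
\]
Thus $u+c\in\mathcal G_n$ for arbitrarily small constants $c$, and $\mathcal G_n$ is dense.

Let $u\in\bigcap_n\mathcal G_n$ also belong to the residual set of (i), and fix $R\in\N$. The superposition principle gives a probability measure $\Pi$ on the integral curves over $[-R,R]$, all of whose marginals are Lebesgue measure. If $u(\gamma(t_0))=0$, then
\[
\dist(\gamma(t),\gamma(t_0))\le([u]_\alpha|t-t_0|)^{\frac1{1-\alpha}}.
\]
For small $\zeta$, such a curve therefore spends a time at least $c_u\zeta^{1/\alpha-1}$ in $\{|u|\le\zeta\}$, with $c_u>0$ depending only on $u$. Consequently
\[
\Pi(\gamma\text{ meets }\{u=0\})\le2Rc_u^{-1}\zeta^{1-1/\alpha}|\{|u|\le\zeta\}|,
\]
and the right-hand side tends to zero along a sequence of values of $\zeta$. So almost every point is the position at time zero of a curve that avoids $\{u=0\}$ on $[-R,R]$. By (i) this curve is the only one through that point. Letting $R\to\infty$ proves (ii).

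\smallskip
\emph{Part (iii).} Take an even integer $N$ so large that $\Lambda=N^{1/\alpha}\ge8m$, where $m=5(N+3)$. For $j\in\{0,\dots,m-1\}^\N$ put
\[
\pi(j)=\sum_{n\ge1}2j_n\Lambda^{-n}\in[0,\tfrac14].
\]
If $j$ and $j'$ first differ at place $n$, then $\Lambda^{-n}\le|\pi(j)-\pi(j')|\le\Lambda^{1-n}$. Since $N^{-n}=\Lambda^{-n\alpha}$, every sum of the form $\sum_n\phi(j_n)N^{-n}$ is an $\alpha$-H\"older function of $\pi(j)$.

For sequences with digits in $\{0,\dots,N-1\}$ define $f_0(\pi(j))=\sum_nj_nN^{-n}$. This function is nondecreasing and takes equal values at the two ends of each gap of its domain. We extend it to $\R$ by constants on the complementary intervals. Let $\mathcal C$ be the set of points $\pi(j)$ with all digits at most $N-2$. Then
\begin{equation}\label{growth}
f_0(z+r)-f_0(z)\ge c_1r^\alpha\qquad\text{for }z\in\mathcal C,\ 0<r\le1,\qquad c_1=N^{-2}.
\end{equation}
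Indeed, if $\Lambda^{1-n}\le r<\Lambda^{2-n}$, raising the $n$-th digit of $z$ by one increases $z$ by $2\Lambda^{-n}\le r$ and increases $f_0$ by $N^{-n}$.

Next identify the $m$ digits with the pairs $(k,l)$ of integers such that $|k|\le\frac N2+1$ and $0\le l\le4$. On the image $\mathcal C'$ of $\pi$ define
\[
f_1(\pi(j))=\sum_nk_nN^{-n},\qquad f_2(\pi(j))=\sum_n\big(l_n-\tfrac N2-1\big)N^{-n},
\]
and extend both to $\alpha$-H\"older functions on $\R$. Choose $\theta,\delta,\eps\in(0,1]$, in this order, so that
\[
[f_2]_\alpha\theta^\alpha\le\frac{c_1}4,\qquad\delta\sqrt d\,[f_1]_\alpha\theta^\alpha\le\frac{\theta c_1}8,\qquad\eps\le\min\Big\{\frac{\theta c_1}{16},\frac\delta{\sqrt d\,N^2}\Big\}.
\]
Let $u\in C^\alpha(\T^d;\R^d)$ be any field that on $[-\frac18,\frac38]^d$ is given by
\[
u^i(x)=\delta f_1(x_i)\quad(i<d),\qquad u^d(x)=f_0(x_d)+f_2(x_1).
\]
We show that $v=u+g$ has no unique flow whenever $\|g\|_\alpha\le\eps$.

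We first find a zero of $v$ in $\mathcal K=(\mathcal C')^{d-1}\times\mathcal C$. Let $J=\mathrm{diag}(\delta,\dots,\delta,1)$. On $\mathcal K$ we have $J^{-1}u(x)=\sum_np_nN^{-n}$, where $p_n\in\Z^d$ depends only on the $n$-th digits of the coordinates of $x$. By choosing these digits we can give $p_n$ any value with $|p_n|_\infty\le\frac N2+1$. We choose them inductively. Let $x^n\in\mathcal K$ have the first $n$ digits already chosen and all later digits zero, and set
\[
e_n=\sum_{i\le n}p_iN^{-i}+J^{-1}g(x^n).
\]
We claim that $|e_n|_\infty\le(\frac12+\frac1N)N^{-n}$ can be maintained. It holds for $n=0$. If it holds for $n$, we may take for $p_{n+1}$ a lattice point nearest to $-N^{n+1}e_n$. Since $|x^{n+1}-x^n|\le\sqrt d\,\Lambda^{-n}$, we get
\[
|e_{n+1}|_\infty\le\tfrac12N^{-n-1}+\delta^{-1}\eps\sqrt d\,N^{-n}\le\big(\tfrac12+\tfrac1N\big)N^{-n-1}.
\]
The limit $\bar x=\lim_nx^n\in\mathcal K$ is thus a zero of $v$.

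Write $x=(x',x_d)$, $v=(v',v^d)$ and $r=x_d-\bar x_d$. In the cone $\{|x'-\bar x'|\le\theta r,\ 0<r\le\frac18\}$, the identity $v(\bar x)=0$ and \eqref{growth} give
\[
v^d\ge\big(c_1-[f_2]_\alpha\theta^\alpha-2\eps\big)r^\alpha\ge\frac{c_1}2r^\alpha,\qquad|v'|\le\big(\delta\sqrt d\,[f_1]_\alpha\theta^\alpha+2\eps\big)r^\alpha<\theta v^d.
\]
An integral curve that starts on the axis of the cone therefore stays in the cone until $r=\frac18$, and meanwhile $r(t)^{1-\alpha}\ge(1-\alpha)c_1t/2$. Letting the starting point tend to $\bar x$, we obtain by compactness a nonconstant integral curve starting at $\bar x$. The constant curve is a second one. \qed

\section{Proof of Proposition \ref{p:main}}

For $q=0$ we have $h_0=r_0=0$, and \eqref{ind} follows from \eqref{moll}. Suppose that $v_0,\dots,v_q$ satisfy \eqref{ind} and that $B_0,\dots,B_{q-1}$ satisfy \eqref{Best}. We write $D=\partial_t+v_q\cdot\nabla$. The earlier bounds \eqref{Best} enter only in Section \ref{s:adm}, to check inequalities with a spare power of the frequency. For this reason the implicit constants do not grow with $q$.

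\subsection{The integral curves of $v_q$ are admissible}\label{s:adm}
For large $a$, \eqref{Best} gives $\|h_q\|_0\le c_0$, and hence $\|v_q\|_0\le C$. For $j<q$ it also gives $\|\nabla B_j\|_0\le1$ and, together with \eqref{moll}, \eqref{split} and \eqref{ind}, $\|v_q-v_j\|_0\le C\lambda_j^{-\alpha}$. Therefore
\[
\|DB_j\|_0\le\|(\partial_t+v_j\cdot\nabla)B_j\|_0+\|v_q-v_j\|_0\|\nabla B_j\|_0\lesssim\lambda_j^{-\alpha}.
\]
The number $\lambda_j^{-\alpha}/T_j$ is comparable to a fixed power of $\lambda_j$, so it is at most $C(1+\lambda^{-\alpha}/T)$. Since $q\le C\log\lambda$, summing over $j$ yields
\[
T\|Dh_q\|_0\lesssim T+\lambda^{-\alpha}.
\]
Let $\gamma$ be an integral curve of $v_q$ on an interval $I$ of length at most $T$. Choose $t_0\in I$ and $c=h_q(\gamma(t_0),t_0)$. Then
\[
|\dot\gamma-\bar u(\gamma,t)-c|\le\|S_\lambda\bar u-\bar u\|_0+\|r_q\|_0+T\|Dh_q\|_0\lesssim\lambda^{-\alpha}+T\le\frac{2\lambda^{-1-2\mu}}T,
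\]
by \eqref{par}. For large $a$ the left-hand side is at most $\eta_q$. So $\gamma$ is $q$-admissible and \eqref{av} applies to it.

\subsection{The corrector}
Let $X_{t,s}$ be the flow of $v_q$ from time $t$ to time $s$, and define
\[
\psi(x,t)=\int_{-\infty}^te^{-(t-s)/T}(\bar u_q-r_q)(X_{t,s}(x),s)\,ds.
\]
Split the integral into intervals of length $T$, and integrate by parts on each of them. Then \eqref{av} and \eqref{ind} give the first of the two estimates
\begin{equation}\label{psi}
\|\psi\|_0\le CT\lambda^{-\alpha-\kappa},\qquad\|\nabla\psi\|_0\le CTG.
\end{equation}
The second follows from $\|\nabla(\bar u_q-r_q)\|_0\le CG$, $|\nabla X_{t,s}|\le e^{G|t-s|}$ and $TG\le\frac12$. The function $\psi$ is Lipschitz in $(x,t)$ and solves
\[
D\psi+\frac\psi T=\bar u_q-r_q.
\]

Let $K=\mathbb PS_\nu$ if $\bar u$ is divergence free, and $K=S_\nu$ otherwise. We set
\[
B=B_q=K\psi.
\]
This is a trigonometric polynomial in $x$ whose coefficients are Lipschitz in $t$. By \eqref{psi}, Lemma \ref{l:comm} and Bernstein's inequality,
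\begin{equation}\label{B}
\|B\|_0\lesssim T\lambda^{-\alpha-\kappa},\qquad\|\nabla B\|_0\lesssim TG,\qquad\|\nabla^2B\|_0\lesssim\nu TG.
\end{equation}
Since $\nu\ge2\lambda_{q+1}$, we have $K\bar u_q=\bar u_q$. Also $Kr_q=S_\nu r_q$, because in the divergence-free case $\diver r_q=0$ by \eqref{split}. Hence
\begin{equation}\label{F}
F:=DB=\bar u_q-S_\nu r_q-\frac BT+\mathcal E,\qquad\mathcal E=[v_q\cdot\nabla,K]\psi.
\end{equation}
Lemma \ref{l:comm} and \eqref{par} give $\|\mathcal E\|_0\lesssim TG\lambda^{-\alpha}$ and $\|\nabla\mathcal E\|_0\lesssim\nu TG\lambda^{-\alpha}\le G$. Therefore
\begin{equation}\label{Fest}
\|F\|_0\lesssim\lambda^{-\alpha},\qquad\|\nabla F\|_0\lesssim G.
\end{equation}
Finally, $\partial_tB=F-v_q\cdot\nabla B$ and $\lambda^{-\alpha}\le T\lambda^{1-\alpha}\le TG$. This completes the proof of \eqref{Best}.

\subsection{The new field}
For $s\in[0,1]$ let $\Psi^s$ solve $\partial_s\Psi^s=B(\Psi^s,t)$ with $\Psi^0=\id$, so that $\Psi_q=\Psi^1$. From \eqref{B} we get
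\begin{equation}\label{Psi}
\|\Psi^s-\id\|_0\lesssim T\lambda^{-\alpha},\qquad\|\nabla\Psi^s-\mathrm{Id}\|_0\lesssim TG,\qquad\|\nabla^2\Psi^s\|_0\lesssim\nu TG.
\end{equation}
Interpolation gives $\|\Psi_q-\id\|_{1+\mu}\lesssim\lambda^{-2\mu}\nu^\mu\le\lambda^{-\mu/2}$. We define $v_{q+1}$ by the identity in \eqref{conj}.

If $v_q$ and $B$ are divergence free, then $\Psi_q$ and the flow of $v_q$ preserve volume. So does the flow of $v_{q+1}$, and thus $\diver v_{q+1}=0$. If $\bar u$ is autonomous, then by induction so are $\psi$, $B$ and $v_{q+1}$.

To estimate $v_{q+1}$, put $Z^s=D\Psi^s-v_q$, so that $v_{q+1}=(v_q+Z^1)\circ\Psi_q^{-1}$. We apply $D$ to the equation for $\Psi^s$ and use $\partial_tB=F-v_q\cdot\nabla B$. The result is
\begin{equation}\label{Z}
\partial_sZ^s=F\circ\Psi^s+(\nabla B\circ\Psi^s)\big(Z^s+v_q-v_q\circ\Psi^s\big),\qquad Z^0=0.
\end{equation}
Here $\|v_q-v_q\circ\Psi^s\|_0\lesssim TG\lambda^{-\alpha}$. Gr\"onwall's inequality and \eqref{Fest} give $\|Z^s\|_0\lesssim\lambda^{-\alpha}$. Inserting this in \eqref{Z}, we find
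\[
\|Z^1-F\|_0\lesssim\|\nabla F\|_0\,T\lambda^{-\alpha}+\|\nabla B\|_0\,\lambda^{-\alpha}\lesssim TG\lambda^{-\alpha}.
\]
Differentiating \eqref{Z} in space gives
\[
|\partial_s\nabla Z^s|\lesssim G+\nu TG\lambda^{-\alpha}+TG\big(|\nabla Z^s|+G\big),
\]
so $\|\nabla Z^1\|_0\lesssim G$ by \eqref{par}. Composing with $\Psi_q^{-1}$ and using \eqref{Psi}, we conclude that
\begin{equation}\label{vnew}
\|\nabla v_{q+1}\|_0\lesssim G,\qquad\|v_{q+1}-v_q-F\|_0\lesssim TG\lambda^{-\alpha}.
\end{equation}

\subsection{The new remainder}
By \eqref{split} and \eqref{F},
\[
r_{q+1}=(r_q-S_\nu r_q)+\mathcal E+(v_{q+1}-v_q-F).
\]
The gradient of each term is $\lesssim G_q$. Since $G_{q+1}/G_q$ is a fixed positive power of $\lambda$, both gradient bounds in \eqref{ind} hold at step $q+1$ for large $a$. Moreover, by \eqref{moll}, \eqref{par} and \eqref{vnew},
\[
\|r_{q+1}\|_0\lesssim\frac G\nu+TG\lambda^{-\alpha}\le\lambda^{b(1-\alpha)-1-3\kappa}+\lambda^{-\alpha-2\mu}.
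\]
Both exponents are strictly smaller than $-b(\alpha+\kappa)$. For the first this is the inequality $(1+\kappa)^2<1+3\kappa$. For the second it follows from $b(\alpha+\kappa)\le\alpha+3\kappa$ and $\kappa<\mu/4$. Hence $\|r_{q+1}\|_0\le\lambda_{q+1}^{-\alpha-\kappa}$ for large $a$, which closes the induction. \qed

\section{The random drift}

This section contains the proof of Proposition \ref{p:drift}. No logarithmic factors occur in it.

\subsection{Definition of the drift}
Let $\xi$ be uniformly distributed on $[-1,1]^d$ in case (T), and on $\{0\}\times[-1,1]^{d-1}$ in case (A). Take independent copies $\xi_{q,i}$ of $\xi$, for $q\ge0$ and $i$ an integer modulo $\sigma_q^{-1}$. Define $1$-periodic $C^{1,1}$ functions of a real variable $z$ by
\[
w_q(z)=L_q\sin^2(\pi z/\sigma_q)\,\xi_{q,i}\qquad\text{for }z\in[i\sigma_q,(i+1)\sigma_q].
\]
We set
\[
V=\sum_{q\ge0}V_q,\qquad V_q=w_q'(z),\qquad\text{with }z=t\text{ in case (T) and }z=x_1\text{ in case (A)}.
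\]
In both cases $\diver V=0$. We have $|w_q'|\le CL_q/\sigma_q$ and $|w_q''|\le CL_q/\sigma_q^2$, so that
\[
\|V_q\|_{C^{\alpha+2\kappa}_{x,t}}\le CL_q\sigma_q^{-1-\alpha-2\kappa}\le C\lambda_q^{-\kappa}.
\]
Thus every realization of $V$ satisfies the required bound.

Fix $q$. By \eqref{moll}, the part of $\bar u_q$ that comes from $V$ is at most $C\lambda^{-\alpha-2\kappa}$. It remains to consider the deterministic field
\[
f=(S_{\lambda_{q+1}}-S_{\lambda_q})u,\qquad\|f\|_0\le C\lambda^{-\alpha},\qquad\|\nabla f\|_0\le CG.
\]
We will show that, outside an event of probability at most $C\lambda^{6d+6}\exp(-\lambda^\kappa/C)$, every $q$-admissible curve satisfies
\begin{equation}\label{goal}
\Big|\int_If(\gamma(t),t)\,dt\Big|\le CT\lambda^{-\alpha-2\kappa}.
\end{equation}
For large $a$ these probabilities sum over $q$ to less than one, and \eqref{goal} implies \eqref{av}. This will prove the proposition.

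\subsection{Reduction to finitely many model curves}
Let $U=u+V-V_q$. This field is independent of the variables $\xi_{q,i}$, and $\|U\|_\alpha\le C$. Consider the quadruples $(t_0,t_1,y,c')$ in which
\begin{itemize}
\item $t_0\in[0,1)$ and $t_1\in(t_0,t_0+T]$ are multiples of $1/\lceil\lambda^3\rceil$;
\item $y$ belongs to a $\lambda^{-3}$-net of $\T^d$, and $c'$ to a $\lambda^{-3}$-net of $\{|c|\le c_0\}$.
\end{itemize}
We can arrange that there are at most $C\lambda^{6d+6}$ of them. For each quadruple let $Y$ be the solution on $[t_0,t_1]$ of
\[
\dot Y=S_\lambda U(Y,t)+c',\qquad Y(t_0)=y.
\]
Put $z(t)=t$ in case (T) and $z(t)=Y^1(t)$ in case (A), and let $\rho=\dot z(t_0)$. In case (A) we have $U^1=u^1$, so for large $a$, in both cases,
\begin{equation}\label{clock}
\frac{c_0}2\le\dot z\le C,\qquad|\dot z-\rho|\le CT^\alpha.
\end{equation}
The \emph{model curve} of the quadruple is
\[
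W(t)=Y(t)+\rho^{-1}\big(w_q(z(t))-w_q(z(t_0))\big).
\]

Let $\gamma:I\to\T^d$ be $q$-admissible, with constant $c$. Removing pieces of length at most $\lambda^{-3}$ from the ends of $I$ has a negligible effect on \eqref{goal}. By periodicity we may therefore assume that $I=[t_0,t_1]$, with $t_0,t_1$ as above. Choose $y$ and $c'$ within $\lambda^{-3}$ of $\gamma(t_0)$ and $c$. We lift the curves to $\R^d$ and set $e=\gamma-W$. With $z_\gamma=t$ in case (T) and $z_\gamma=\gamma^1$ in case (A),
\[
|\dot e|\le\eta_q+\lambda^{-3}+|U(\gamma,t)-S_\lambda U(Y,t)|+\Big|w_q'(z_\gamma)-\frac{\dot z}\rho\,w_q'(z)\Big|.
\]
As long as $|e|\le L$, we have $|\gamma-Y|\le CL$, and the third term is at most $CL^\alpha$. The last term vanishes in case (T). In case (A) we have $W^1=Y^1$, so $|z_\gamma-z|\le|e|$, and by \eqref{clock} the last term is at most $C|e|L/\sigma^2+CT^\alpha L/\sigma$. Gr\"onwall's inequality and \eqref{par} now give
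\[
|e|\le C\Big(\lambda^{-3}+T\eta_q+TL^\alpha+\frac{T^{1+\alpha}L}\sigma\Big)\le C\lambda^{-1-\mu}.
\]
For large $a$ this is less than $L$, so the bound holds on all of $I$. It follows that
\[
\int_I|f(\gamma,t)-f(W,t)|\,dt\le CTG\lambda^{-1-\mu}\le CT\lambda^{-\alpha-2\kappa}.
\]
It is therefore enough to prove \eqref{goal} for each model curve, outside an event of probability at most $C\exp(-\lambda^\kappa/C)$.

\subsection{Concentration}
Fix a quadruple. We condition on all $\xi_{j,i}$ with $j\ne q$, which determines $Y$, $z$ and $\rho$. We also condition on $\xi_{q,i_0}$, where $i_0$ is defined by $z(t_0)\in[i_0\sigma,(i_0+1)\sigma)$. Let
\[
A_i=\int_{I_i}f(W,t)\,dt,\qquad I_i=\{t\in[t_0,t_1]:\ z(t)\in[i\sigma,(i+1)\sigma)\}.
\]
By \eqref{clock}, at most $CT/\sigma=C\lambda^{5\kappa}$ of the intervals $I_i$ are nonempty, and $|A_i|\le C\sigma\lambda^{-\alpha}$. In particular $|A_{i_0}|\le CT\lambda^{-\alpha-5\kappa}$. For $t\in I_i$,
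\[
W(t)=\bar Y(t)+\ell(t)\xi_{q,i},\qquad\bar Y=Y-\rho^{-1}w_q(z(t_0)),\qquad\ell=\rho^{-1}L\sin^2(\pi z/\sigma),
\]
where $\bar Y$ and $\ell$ are now deterministic. The range of $z$ has length at most $CT<\frac12$. So the $A_i$ with $i>i_0$ depend on distinct variables $\xi_{q,i}$ and are independent.

Hoeffding's inequality \cite{Ho} states that a sum of $n$ independent real variables bounded by $M$ deviates from its mean by more than $s$ with probability at most $2\exp(-s^2/2nM^2)$. We apply it to each component, with $s=T\lambda^{-\alpha-2\kappa}$. Since
\[
\frac{T^2\lambda^{-4\kappa}}{\lambda^{5\kappa}\sigma^2}=\lambda^\kappa,
\]
the sum $\sum_{i>i_0}A_i$ is within $CT\lambda^{-\alpha-2\kappa}$ of its mean, outside an event of probability $C\exp(-\lambda^\kappa/C)$.

\subsection{The mean}
Let $I'=\bigcup_{i>i_0}I_i$, which is an interval. It remains to prove that
\begin{equation}\label{mean}
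\Big|\int_{I'}\E f(\bar Y+\ell\xi,t)\,dt\Big|\le CT\lambda^{-\alpha-2\kappa}.
\end{equation}
The Fourier support of $f$ lies in $\{|k|\ge\lambda\}$. Hence $f=\sum_j\partial_j\Gamma_j$ with $\Gamma_j=\partial_j\Delta^{-1}f$, and summing over dyadic shells gives
\[
\|\Gamma_j\|_0\le C\lambda^{-1-\alpha},\qquad\|\nabla\Gamma_j\|_0\le C\lambda^{-\alpha}.
\]
Suppose that the component $\xi^j$ is uniform on $[-1,1]$. This is so for all $j$ in case (T), and for $j\ge2$ in case (A). Integrating in $\xi^j$ we find, for every $k$,
\[
|\E\,\partial_j\Gamma_k(\bar Y+\ell\xi,t)|\le C\lambda^{-\alpha}\min\Big\{1,\frac1{\lambda\ell}\Big\}.
\]
Now $\int_0^1\min\{1,(\lambda L\sin^2\pi s)^{-1}\}\,ds\le C(\lambda L)^{-1/2}=C\lambda^{-2\kappa}$. Changing variables from $t$ to $z$ and using \eqref{clock}, we obtain
\begin{equation}\label{transv}
\int_{I'}|\E\,\partial_j\Gamma_k(\bar Y+\ell\xi,t)|\,dt\le CT\lambda^{-\alpha-2\kappa}.
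\end{equation}
This proves \eqref{mean} in case (T).

In case (A) the term $\partial_1\Gamma_1$ is left, and for it we use the motion in the direction $x_1$. Since $\Gamma_1$ is autonomous,
\[
\frac d{dt}\E\,\Gamma_1(\bar Y+\ell\xi)=\rho\,\E\,\partial_1\Gamma_1+(\dot z-\rho)\,\E\,\partial_1\Gamma_1+\sum_{j\ge2}\dot Y^j\,\E\,\partial_j\Gamma_1+\dot\ell\,\E[\xi\cdot\nabla\Gamma_1],
\]
where the derivatives of $\Gamma_1$ are evaluated at $\bar Y+\ell\xi$. We integrate over $I'$ and use \eqref{clock}, \eqref{transv}, $|\dot Y|\le C$ and $|\dot\ell|\le CL/\sigma$. This gives
\[
\Big|\int_{I'}\E\,\partial_1\Gamma_1\,dt\Big|\le CT\lambda^{-\alpha}\Big(\frac1{\lambda T}+T^\alpha+\lambda^{-2\kappa}+\frac L\sigma\Big)\le CT\lambda^{-\alpha-2\kappa},
\]
by \eqref{par} and $\sigma\le T$. So \eqref{mean} holds in both cases, and Proposition \ref{p:drift} is proved. \qed

\section{Final comments}

The choice of parameters reflects a comparison of two times. At frequency $\lambda$, a $C^\alpha$ field needs a time of order $\lambda^{-(1-\alpha)}$ to separate two particles. A drift of class $C^\alpha$ in time can shift them by a wavelength in time $\lambda^{-1/(1+\alpha)}$. The second time is the shorter one for every $\alpha>0$, since $(1-\alpha)(1+\alpha)<1$. The averaging that takes place in between gains only a small power of $\lambda$. This is far from making the averaged field Lipschitz, but it is enough to make it small in $C^\alpha$, so that it can be subtracted. That is why no threshold on $\alpha$ appears in Theorem \ref{t:baire}.

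Residual sets can have probability zero, so our results do not restrict non-uniqueness for random fields. They also say nothing about typical elements of a set of H\"older solutions of the Euler equations, such as the space studied in \cite{DT}, because our perturbation does not respect the equations.

Two refinements of Theorem \ref{t:auto} remain open. We do not know whether (ii) holds for $\alpha\le\frac1{d+1}$, and the example in (iii) is not divergence free.

\appendix
\section{A commutator estimate}

The following is a form of the commutator estimate of DiPerna and Lions \cite{DL}.

\begin{lemma}\label{l:comm}
Let $\nu\ge2$ and let $K$ be $S_\nu$ or $\mathbb PS_\nu$. For Lipschitz fields $v$ and $\psi$ on $\T^d$,
\[
\|K\psi\|_0\le C\log\nu\,\|\psi\|_0,\qquad\|[v\cdot\nabla,K]\psi\|_0+\frac1\nu\|\nabla[v\cdot\nabla,K]\psi\|_0\le C\log\nu\,\|\nabla v\|_0\|\psi\|_0.
\]
\end{lemma}

\begin{proof}
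Let $n$ be the first integer with $2^{-n}\nu<\frac12$, and write
\[
S_\nu=S_{2^{-n}\nu}+\sum_{j=0}^{n-1}\big(S_{2^{-j}\nu}-S_{2^{-j-1}\nu}\big).
\]
The first term is the projection onto constants, so it is unchanged by $\mathbb P$. The symbols of the other terms vanish near the origin. Hence $K$ is a sum of at most $C\log\nu$ convolutions on $\R^d$ with kernels $k_\rho(y)=\rho^dk(\rho y)$, where $\rho\le\nu$ and $k$ is one of two fixed matrix-valued Schwartz functions. This gives the first bound.

For one such kernel, integration by parts shows that
\[
[v\cdot\nabla,k_\rho*]\psi(x)=\int_{\R^d}\big((v(x)-v(y))\cdot\nabla k_\rho\big)(x-y)\,\psi(y)\,dy+\int_{\R^d}k_\rho(x-y)\diver v(y)\,\psi(y)\,dy.
\]
Since $|v(x)-v(y)|\le\|\nabla v\|_0|x-y|$, this is at most $C\|\nabla v\|_0\|\psi\|_0$, and its gradient in $x$ is at most $C\rho\|\nabla v\|_0\|\psi\|_0$. Summing over the kernels proves the lemma.
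\end{proof}

\end{document}
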